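# Exact canonical slopes and wave packets in Robertson-Walker quantum cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Wheeler-DeWitt equation with arbitrary spatial curvature, for which a "canonical initial slope" has been proposed on the basis of an ansatz and numerical examples. For unequal oscillator frequencies we prove that the departing part of the initial data has exactly one completion whose solution is normalizable on the half-plane beyond the initial line. At large amplitude $\chi$ this solution follows the classical path through the turning point and the singularities, with relative error $O(\chi^{-2/3+\epsilon})$. We also show that packets of finite spread on the whole plane exist for at most countably many values of one frequency, the other parameters being fixed. We construct them for equal frequencies and every curvature.

## 1 Introduction

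The Wheeler-DeWitt (WD) equation of a Robertson-Walker universe is a second order hyperbolic equation. An initial wave function therefore does not determine a wave packet until its slope is given. A useful slope should produce a localized packet whose crest follows one classical path.

Kiefer [1] constructed such packets by imposing decay in the forbidden region, and found that they must include a returning branch and may require special parameter values. Gousheh and Sepangi [2] treated the flat oscillator-ghost-oscillator model at resonant frequencies, giving the even and odd expansion coefficients the same functional form. Gousheh, Sepangi, Pedram and Mirzaei [3] extended this rule to arbitrary curvature, called the result the canonical initial slope (CIS), and asserted that it always exists. They derive the slope from an approximation near the initial line and test it numerically at equal frequencies. Later work applied the rule to other models [4] and examined how a crest should be defined [5]. To our knowledge, no existence theorem, uniqueness theorem or error bound has been obtained for the curved equation of [3].

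Here we prove three results, each for every value of the curvature.

1. For unequal frequencies there is an exact CIS, given by a unitary return operator. Every other completion of the same departing data has infinite norm (Theorem 1).
2. The resulting packet follows the classical path, with an error smaller than the order of the curvature corrections (Theorem 2).
3. On the whole plane the existence claim of [3] fails for all but countably many frequencies, if packets are required to have finite spread. Exact packets do exist at equal frequencies (Theorem 3).

The decay condition is Kiefer's, and the splitting into two branches with a conserved current is standard [6]. We use Morawetz multipliers [7], coherent state propagation [8] and Gaussian beams [9]. The main difficulty is that the force is infinite on a characteristic cone which the packet must cross. Propagation across singular potentials has been analyzed for Schrödinger operators with Riemannian kinetic term [10], but those results do not cover a characteristic surface.

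The paper is organized as follows. Section 2 gives the classical and quantum equations. Section 3 begins with the method and then treats the CIS, the classical-quantum correspondence and the whole plane. Section 4 contains our conclusions.

## 2 Robertson-Walker cosmology with a scalar field

In the model of [3], based on [11], the scale factor $R$ and the scalar field are replaced by variables $u,v$ with $u^2-v^2=R^3$. The WD equation is

$$H\psi=(\Box+V)\psi=0,\qquad V=\omega_1^2u^2-\omega_2^2v^2+Q,\qquad Q=\kappa(u^2-v^2)^{1/3},\tag{1}$$

where $\Box=\partial_v^2-\partial_u^2$, $\omega_1,\omega_2>0$ and $\kappa=9k/4$. We allow any real $k$. As in [3], we take the real cube root, let $(u,v)$ range over the plane, and use the density $|\psi|^2du\,dv$.

With $x=u+v$ and $y=u-v$ we have $\Box=-4\partial_x\partial_y$ and $Q=\kappa x^{1/3}y^{1/3}$. The cone $xy=0$ is the singularity $R=0$.

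Classical paths $q(t)=(u(t),v(t))$, with momenta $p=(p_u,p_v)$, obey

$$\dot u=-p_u,\qquad \dot v=p_v,\qquad \dot p=\tfrac12\nabla V,\qquad p_u^2-p_v^2+V=0.\tag{2}$$

The curvature force here has coefficient $3k/4$, as the constraint requires. It is printed as $3k/2$ in [3].

Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(du)$, with the product antilinear in its first entry. Put $\Omega=(-\partial_u^2+\omega_1^2u^2)^{1/2}$. A solution of $H\psi=F$ has *finite energy* if it is continuous in $v$ with values in $D(\Omega)$ and $C^1$ with values in $L^2$. For each $v$ the map $Q:D(\Omega)\to L^2$ is compact, and it depends continuously on $v$. Duhamel's formula therefore solves the Cauchy problem uniquely in this class.

We write the initial wave function $f=\psi(\cdot,0)$ and slope $g=\psi_v(\cdot,0)$ as

$$f=\Omega^{-1/2}(a+b),\qquad g=i\Omega^{1/2}(a-b).\tag{3}$$

We call $a$ the *departing* amplitude and $b$ the *returning* amplitude. Finite energy means $a,b\in D(\Omega^{1/2})$. The current $j(v)=\operatorname{Im}\langle\psi,\psi_v\rangle$ satisfies

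$$j(0)=\|a\|^2-\|b\|^2,\qquad j'=\operatorname{Im}\langle\psi,F\rangle.\tag{4}$$

The pattern used in [3], even $f$ with odd $g$, is the condition $b=\Pi a$, where $\Pi$ is the reflection $u\to-u$.

## 3 Classical paths and quantum solutions

### 3.1 The method

Fix $0<\delta<1/6$. On $v\ge0$ put $w=1+v$, $n(v)=\|\psi\|^2$ and $e(v)=\|\psi_v\|^2+\|\Omega\psi\|^2$, and define

$$\|\psi\|_X^2=\int(w^{-1-\delta}e+wn)\,dv,\qquad \|F\|_Y^2=\int w^{1+\delta}\|F\|^2dv.$$

**Lemma 1.** *If $W(u)$ is real and Lipschitz and $\varphi\in D(\Omega)$, then*

$$|\operatorname{Im}\langle\Omega\varphi,W\varphi\rangle|\le\tfrac12\|W'\|_\infty\|\Omega^{1/2}\varphi\|\,\|\Omega^{-1/2}\varphi\|.$$

*Proof.* By density we may take $\varphi$ to be a finite sum of Hermite functions. With $\varphi_s=(\Omega^2+s)^{-1}\varphi$ we have $\Omega\varphi=\pi^{-1}\int_0^\infty s^{-1/2}(\varphi-s\varphi_s)\,ds$. Integration by parts gives $\operatorname{Im}\langle\varphi_s,W\varphi\rangle=\operatorname{Im}\langle W'\varphi_s,\varphi_s'\rangle$. The left side is therefore at most

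$$\pi^{-1}\|W'\|_\infty\int_0^\infty s^{1/2}\|\varphi_s\|\,\|\Omega\varphi_s\|\,ds.$$

Now use the Cauchy-Schwarz inequality and $\int_0^\infty s^{1/2}(\nu^2+s)^{-2}ds=\pi/(2\nu)$. ∎

**Lemma 2.** *Let $\omega_1\ne\omega_2$. There are constants $C,K$ such that, for all $L\ge K$, every finite energy solution of $H\psi=F$ on $0\le v\le L$ with $\psi(\cdot,L)=0$ satisfies*

$$\|\psi\|_X^2+e(0)\le C\Big(\|\Omega^{1/2}a\|^2+\|F\|_Y^2+\int_0^Kn\,dv\Big).\tag{5}$$

*Proof.* All $v$ integrals stop at $L\ge1$, and all constants are independent of $L$. Put

$$N^2=\|\psi\|_X^2+e(0)+e(L)+\|F\|_Y^2,\qquad \mu=w^{-\delta}.$$

Call a quantity *small* if, for each $\epsilon>0$, it is at most $\epsilon N^2+C_\epsilon\int_0^{K_\epsilon}n\,dv$. In particular, $\int w^\gamma n\,dv$ is small for $\gamma<1$.

*Step 1: the solution cannot concentrate on the cone.* Define the finite quantities

$$Z_\gamma=\sup_{|c|\le1,\ \pm}\int w^\gamma|\psi(c\pm v,v)|^2dv.$$

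Since $\sup_u|\psi|^2\le\sqrt{ne}$, for $\gamma<2-\delta$ we have

$$Z_\gamma\le\epsilon Z_{2-\delta}+C_\epsilon\int_0^{K_\epsilon}\sqrt{ne}\,dv.\tag{6}$$

From $|x-y|=2v$ we obtain

$$|\nabla Q|\le Cw^{1/3}\big(1+|x|^{-2/3}1_{|x|\le1}+|y|^{-2/3}1_{|y|\le1}\big),$$

and hence

$$\iint|\nabla Q||\psi|^2\le C\Big(\int w^{1/3}n\,dv+Z_{1/3}\Big).\tag{7}$$

Let $D_\pm=\partial_v\pm\partial_u$, so that $\Box=D_+D_-$. Multiplying the equation by $\overline{D_-\psi}$ gives

$$D_+|D_-\psi|^2+D_-(V|\psi|^2)=2\operatorname{Re}(\bar FD_-\psi)+(D_-V)|\psi|^2.$$

This holds distributionally, because $\psi$ is continuous and locally $H^1$ and $\nabla V$ is locally integrable. Integrate over $u>v+c$, using a cutoff at large $u$. With $P(v)=\int_{v+c}^\infty(|D_-\psi|^2+V|\psi|^2)\,du$, the result is

$$P'+2(V|\psi|^2)(v+c,v)=\int_{v+c}^\infty\big[2\operatorname{Re}(\bar FD_-\psi)+(D_-V)|\psi|^2\big]du.$$

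Multiply by $\mu$ and integrate in $v$. We use the following three bounds:

- $|P|\le C(e+w^2n)$;
- $\mu|D_-V|\le C(w^{-1-\delta}u^2+w+|\nabla Q|)$;
- $V(v+c,v)=(\omega_1^2-\omega_2^2)w^2+O(w)$.

Together with (7) and the reflection $u\to-u$, they yield

$$|\omega_1^2-\omega_2^2|\,Z_{2-\delta}\le C(N^2+Z_1).$$

By (6), $Z_{2-\delta}\le CN^2$. Applying (6) again shows that $Z_\gamma$ is small for every $\gamma<2-\delta$. The integral in (7) is therefore small too.

*Step 2: the main multiplier.* Put

$$E=e-\omega_2^2v^2n+\langle\psi,Q\psi\rangle,\qquad J=2\operatorname{Im}\langle\Omega\psi,\psi_v\rangle.$$

Then

$$E'=\langle\psi,V_v\psi\rangle+2\operatorname{Re}\langle F,\psi_v\rangle,\qquad J'=2\operatorname{Im}\langle\Omega\psi,F-Q\psi\rangle.$$

The identities for $e'$ and $J'$ used here follow by summing over Hermite modes. The function $\mathcal M=(1+\mu)E+2J$ has boundary values

$$\mathcal M(0)=8\|\Omega^{1/2}a\|^2+2\langle f,Qf\rangle,\qquad \mathcal M(L)\ge e(L).$$

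The terms of $-\mathcal M'$ that contain neither $Q$ nor $F$ are

$$\delta w^{-1-\delta}(e-\omega_2^2v^2n)+2(1+\mu)\omega_2^2vn\ \ge\ \delta w^{-1-\delta}e+\omega_2^2vn.$$

Since $e\ge\omega_1n$, this controls the integrand of $\|\psi\|_X^2$. Gronwall's inequality on $[0,1]$ also gives $e(0)\le C\int_0^1(e+\|F\|^2)\,dv$. Integrating $-\mathcal M'$, we find

$$N^2\le C\big(\|\Omega^{1/2}a\|^2+\|F\|_Y^2+\mathcal E\big),$$

where

$$\mathcal E=|\langle f,Qf\rangle|+\iint\big(w^{-1-\delta}|Q|+|\nabla Q|\big)|\psi|^2+\int|\operatorname{Im}\langle\Omega\psi,Q\psi\rangle|\,dv.$$

*Step 3: $\mathcal E$ is small.* The first two terms are small by Step 1 and the inequalities

$$|Q|\le\epsilon u^2+C_\epsilon w,\qquad \|f\|^2\le\epsilon\int_0^1e\,dv+C_\epsilon\int_0^1n\,dv.$$

For the last term, let $m(s)=s$ for $|s|\le1$ and $m(s)=s^{1/3}$ otherwise. Split $Q=Q_1+Q_2$ with $Q_1=\kappa m(x)m(y)$.

We have $|\partial_uQ_1|\le Cw^{1/3}$. Lemma 1 and Young's inequality give

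$$|\operatorname{Im}\langle\Omega\psi,Q_1\psi\rangle|\le Cw^{1/3}e^{1/4}n^{3/4}\le\epsilon w^{-1-\delta}e+C_\epsilon w^{(7+3\delta)/9}n,$$

whose integral is small.

The remainder satisfies $|Q_2|\le Cw^{1/3}$ and vanishes unless $|x|\le1$ or $|y|\le1$. Thus

$$\int\|\Omega\psi\|\,\|Q_2\psi\|\,dv\le CN\,Z_{5/3+\delta}^{1/2}.$$

This is small because $5/3+\delta<2-\delta$. Choosing $\epsilon$ sufficiently small proves (5). ∎

### 3.2 The exact canonical slope

**Theorem 1.** *Let $\omega_1\ne\omega_2$ and let $k$ be arbitrary. For $a\in D(\Omega^{1/2})$ and $\|F\|_Y<\infty$, exactly one finite energy solution of $H\psi=F$ has departing amplitude $a$ and is square integrable on $v\ge0$. It satisfies*

$$\|\psi\|_X^2+e(0)\le C\big(\|\Omega^{1/2}a\|^2+\|F\|_Y^2\big).\tag{8}$$

*For $F=0$ its returning amplitude is $b=Sa$, where $S$ extends to a unitary operator on $L^2$. The finite energy data of normalizable solutions are therefore exactly*

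$$\psi(\cdot,0)=\Omega^{-1/2}(1+S)a,\qquad \psi_v(\cdot,0)=i\Omega^{1/2}(1-S)a.\tag{9}$$

*Proof.* We first solve on $[0,L]$ with $\psi(\cdot,L)=0$, treating $g_L=\psi_v(\cdot,L)\in L^2$ as the unknown. For $F=0$, Duhamel's formula gives

$$2i\Omega^{1/2}a=e^{-i\Omega L}g_L+\int_0^Le^{-i\Omega v}(Q-\omega_2^2v^2)\psi\,dv.$$

As a function of $g_L$, the right side is a unitary operator plus a compact one. It is injective, since $a=0$ implies $b=0$ by (4), and then $\psi=0$. The Fredholm alternative makes it bijective. The strip problem thus has a solution $\psi_L$ for every $a$ and $F$.

Next, (8) holds on all sufficiently long strips. Otherwise there would be solutions on strips of lengths $L_i\to\infty$ for which the left side of (8) equals 1 and the right side tends to zero. By (4) their returning amplitudes tend to zero in $L^2$. Their Cauchy data, being bounded in energy, then tend weakly to zero, and so do the solutions on $[0,K]$. Sets with $\int_0^Ke\,dv$ bounded are precompact in $L^2(\mathbb R\times[0,K])$, so $\int_0^Kn\,dv\to0$. This contradicts (5).

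A weakly convergent subsequence of the Cauchy data of $\psi_L$, as $L\to\infty$, now gives a solution on the half-plane satisfying (8).

For uniqueness, let $\psi$ be a square integrable finite energy solution with $a=0$ and $F=0$. Take a test function $F_1$ on $v>0$. By complex conjugation of the existence result, there is a $\varphi$ with $H\varphi=F_1$, $\|\varphi\|_X<\infty$ and zero returning amplitude. The Wronskian

$$\mathcal W=\langle\varphi,\psi_v\rangle-\langle\varphi_v,\psi\rangle=\frac{d}{dv}\langle\varphi,\psi\rangle-2\langle\varphi_v,\psi\rangle$$

vanishes at $v=0$ and equals $-\iint\bar F_1\psi$ for large $v$. Averaging the last expression against a smooth bump on $[L,2L]$ shows that this constant is $O(L^{(\delta-1)/2})$, hence zero. Since $F_1$ is arbitrary, $\psi=0$.

Finally let $F=0$. On each strip (4) gives $\|b_L\|=\|a\|$. The vectors $\Omega^{1/2}b_L$ are bounded and $\Omega^{-1/2}$ is compact, so the chosen subsequence of $b_L$ converges in $L^2$. Thus $S$ is an isometry. Complex conjugation of a solution gives $S\overline{Sa}=\bar a$, so its range is dense. ∎

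We take (9) as the exact CIS. It has the form of the even-odd rule, with $S$ in place of $\Pi$. It also identifies the initial wave functions that admit a normalizing slope: they form the set $\Omega^{-1/2}(1+S)D(\Omega^{1/2})$.

### 3.3 Classical-quantum correspondence

Let $\omega_1\ne\omega_2$, and consider (2) with

$$u(0)=-\chi\cos\vartheta,\qquad \dot u(0)=\omega_1\chi\sin\vartheta,\qquad v(0)=0,\qquad \dot v(0)>0.$$

The case $\vartheta=0$ is the one in [3]. In the variable $q/\chi$ the curvature coupling is $\kappa\chi^{-4/3}$, so the limiting path as $\chi\to\infty$ is the Lissajous arc

$$\Big(-\cos(\omega_1t+\vartheta),\ \frac{\omega_1}{\omega_2}\sin\omega_2t\Big),\qquad 0\le t\le\frac{\pi}{\omega_2}.$$

We assume

$$\cos\vartheta\,\cos\Big(\vartheta+\frac{\pi\omega_1}{\omega_2}\Big)\sin\Big(\vartheta+\frac{\pi\omega_1}{2\omega_2}\Big)\ne0,\tag{10}$$

which excludes at most six phases modulo $2\pi$. The arc then avoids the origin, has nonzero velocity and has finitely many double points. On the cone it has $\dot x\dot y=(\omega_2^2-\omega_1^2)u^2\ne0$, so every crossing is transversal.

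Near a crossing of $y=0$, take $y$ as the independent variable. The equations are then Lipschitz in the unknowns, with an integrable coefficient $O(|y|^{-2/3})$. Carathéodory's theorem gives a unique continuation, depending continuously on the coupling. The same applies at $x=0$. Thus the path exists for large $\chi$, and $q/\chi$ converges to the arc in $C^1$.

Let $T$ be its first return time to $v=0$. Fix $t_1>0$ so small that the path avoids the cone and $|\dot v|\asymp\chi$ on

$$I_-=[-t_1,t_1],\qquad I_+=[T-t_1,T+t_1].$$

Put $I=[-t_1,T+t_1]$.

Given any nonzero Schwartz function $h$, prescribe the departing lump

$$f_\chi(u)=e^{ip_u(0)z}h(z),\qquad z=u-u(0).$$

We compare the exact solution with the beam

$$\psi_{\rm cl}(u,v)=\chi\int_Ie^{i\theta}A(t,\xi)\,dt,\qquad \xi=(u,v)-q(t),\qquad \theta=\int_0^tp\cdot\dot q\,dt'+p(t)\cdot\xi.\tag{11}$$

Here $A(t)=e^{itH_0/2}A(0)$, and $H_0$ is the operator (1) with $k=0$, acting on $\xi$. With $\alpha=\dot q/\chi$ and $\beta=\dot p/\chi$ evaluated at $t=0$, the initial profile is defined by

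$$A\big(0,(z,0)-\tau\alpha\big)=(2\pi)^{-1/2}h(z)\,e^{-\tau^2/2}\,e^{-i\tau\beta_1z+i\tau^2\alpha\cdot\beta/2}.\tag{12}$$

Oscillator evolution preserves Schwartz space, so the functions $A(t)$ are bounded in that space uniformly in $t\in I$ and $\chi$. The beam is therefore concentrated within a distance of order one from the curved classical path.

**Theorem 2.** *Assume (10), and let $\psi$ be the solution of (1) given by Theorem 1 with $a=\Omega^{1/2}f_\chi$. For every $k$ and $0<\delta<1/6$, and all large $\chi$, the difference $d=\psi-\psi_{\rm cl}$ satisfies*

$$\iint_{v>0}(1+v)|d|^2+\|\Omega d(\cdot,0)\|^2+\|d_v(\cdot,0)\|^2\le C\chi^{2/3+\delta},\tag{13}$$

*whereas $\iint_{v>0}(1+v)|\psi_{\rm cl}|^2\asymp\chi^2$.*

*Proof.* Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and let $M$ be arbitrarily large. Terms that are $O(\chi^{-M})$ in the norms being used are called negligible. The function

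$$\Theta(u,v)=\chi\int_I\langle\xi\rangle^{-M}dt$$

is bounded, since the path is regular and has speed of order $\chi$. Its integral is $O(\chi)$. Consequently

$$\iint\Theta^2\le C\chi,\qquad \iint_{v>0}w\Theta^2\le C\chi^2.$$

Transversality to $v=0$ also gives $\|\Theta(\cdot,0)\|\le C$.

*Step 1: the local form of the beam.* At fixed $(u,v)$ we have $\partial_t\theta=\dot p\cdot\xi$. Take $t_0$ away from the crossing times, evaluate $\alpha,\beta$ at $t_0$, and set $t=t_0+\tau/\chi$. At the point $q(t_0)+\zeta$, Taylor expansion gives

$$\xi=\zeta-\tau\alpha+O(\tau^2/\chi),$$

$$\theta(t)-\theta(t_0)=\tau\beta\cdot\zeta-\tfrac12\tau^2\alpha\cdot\beta+O\big(\langle\tau\rangle^3\langle\zeta\rangle/\chi\big).$$

For $\zeta$ on a line through $0$ transversal to $\alpha$, the decay of $A$ absorbs the polynomial factors. A short fixed interval around $t_0$ therefore contributes $e^{i\theta(t_0)}B(t_0,\zeta)+O(\chi^{-1}\langle\zeta\rangle^{-2})$ to (11), where

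$$B(t_0,\zeta)=\int e^{i\tau\beta\cdot\zeta-i\tau^2\alpha\cdot\beta/2}A(t_0,\zeta-\tau\alpha)\,d\tau.\tag{14}$$

By (12), $B(0,(z,0))=h(z)$. By continuity, uniformly in $\chi$, the profile stays nonzero on a short interval of positive times avoiding the double points. Along that part of the path $v\asymp\chi$ and the length is of order $\chi$. This proves the lower bound on the norm of $\psi_{\rm cl}$. The upper bound follows from $|\psi_{\rm cl}|\le C\Theta$.

*Step 2: the initial data of the beam.* Let $f_\mp$ be the contributions of $I_\mp$ to $\psi_{\rm cl}(\cdot,0)$. Other times contribute negligibly. Step 1 gives $\|f_--f_\chi\|\le C/\chi$.

Put $\nu(t)^2=p_u(t)^2+\omega_1^2u(t)^2$, so that $\nu\asymp\chi$. For $\varphi(u)=e^{ip_u(t)u}\varphi_0(u-u(t))$,

$$\|(\Omega-\nu)\varphi\|\le\nu^{-1}\|(\Omega^2-\nu^2)\varphi\|\le C\|\Omega^2\varphi_0\|.\tag{15}$$

On $v=0$ the integrand of (11) has this form. Applying either $\Omega-\nu$ or $\partial_v-ip_v$ to it gives a vector of norm $O(\langle v(t)\rangle^{-M})$.

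The constraint gives $\big||p_v|-\nu\big|\le C\langle v(t)\rangle^2$, with $p_v>0$ on $I_-$ and $p_v<0$ on $I_+$. Since $\chi\int_I\langle v(t)\rangle^{2-M}dt=O(1)$, we obtain, in $L^2(du)$,

$$\partial_v\psi_{\rm cl}(\cdot,0)=i\Omega(f_--f_+)+O(1).\tag{16}$$

On $I_-$ we also have $|\nu(t)-\nu(0)|\le C|v(t)|$. By (15), $\Omega-\nu(0)$ therefore maps both $f_-$ and $f_\chi$ to vectors of norm $O(1)$. Hence $\|\Omega(f_--f_\chi)\|=O(1)$, and

$$(\partial_v+i\Omega)\psi_{\rm cl}(\cdot,0)=2i\Omega f_\chi+O(1).\tag{17}$$

*Step 3: crossing the cone.* For any amplitude $\tilde A(t,\xi)$, the equations (2) give

$$(H+2i\partial_t)(e^{i\theta}\tilde A)=e^{i\theta}(2i\partial_t+H_0+r)\tilde A,\tag{18}$$

$$r(t,\xi)=Q(q(t)+\xi)-Q(q(t))-\xi\cdot\nabla Q(q(t)).$$

The time derivative is taken at fixed $(u,v)$ on the left of (18) and at fixed $\xi$ on the right. We cancel the term $rA$ by means of

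$$\Phi(t,\xi)=\frac i2\int_0^tr(t',\xi)\,dt'.$$

Choose $c_0$ so small that, for $|\xi|\le c_0\chi$, the translated paths $q(t)+\xi$ remain uniformly transversal to the cone and at distance of order $\chi$ from the origin. In this region $Q$ is Hölder continuous of exponent $1/3$, with constant $C\chi^{1/3}$. At distance $\ell$ from the cone,

$$|\nabla Q|\le C\chi^{1/3}\ell^{-2/3},\qquad |\nabla^2Q|\le C\chi^{1/3}\ell^{-5/3}.$$

Let $\ell(t)$ be this distance for $q(t)$. It is comparable to $\chi$ times the distance from $t$ to the nearest crossing time. Treating $|\xi|\le\ell/2$ and $|\xi|>\ell/2$ separately gives

$$|r|\le\varrho(t)\langle\xi\rangle^2,\qquad \varrho=\frac{C\chi^{1/3}}{\ell^{2/3}(1+\ell)},\qquad \int_I\varrho\,dt\le C\chi^{-2/3}.$$

Similarly, using the gradient bound on each term where $\ell\le2|\xi|$ and the Hessian bound elsewhere,

$$\int_I|\nabla Q(q+\xi)-\nabla Q(q)|\,dt\le C\chi^{-2/3}|\xi|^{1/3}.$$

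Because the cone is characteristic, the most singular second derivatives do not occur in $\Box Q$. In the sense of distributions,

$$\Box Q=-\tfrac49\kappa|xy|^{-2/3},$$

and its absolute value has integral $O(\chi^{-4/3})$ along a translated path. It follows that $\Phi$ is $C^1$ in $\xi$ and

$$|\Phi|+|\nabla\Phi|+|\Box\Phi|\le C\chi^{-2/3}\langle\xi\rangle^2,\qquad |\xi|\le c_0\chi.\tag{19}$$

Let $\sigma(\xi/\chi)$ be a smooth cutoff supported in this ball and equal to 1 on the ball of half the radius. Define $\tilde\psi$ by replacing $A$ in (11) with $A(1+\sigma\Phi)$, and integrate (18) over $I$.

The endpoint terms are negligible on $v\ge0$, since they are centered at negative $v$ of order $\chi$. Terms containing $1-\sigma$ or derivatives of $\sigma$ are negligible by the decay of $A$. What remains of $F=H\tilde\psi$ is

$$\chi\int_Ie^{i\theta}\sigma\big[r\Phi A+(\Box\Phi)A+2(\Phi_{\xi_2}A_{\xi_2}-\Phi_{\xi_1}A_{\xi_1})\big]dt.$$

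By Minkowski's inequality the first term has $L^2$ norm $O(\chi\cdot\chi^{-4/3})$. The others are bounded pointwise by $C\chi^{-2/3}\Theta$, so their $L^2$ norm is $O(\chi^{-1/6})$. All are supported in $v\le C\chi$. Therefore

$$\|F\|_Y\le C\chi^{1/3+\delta/2}.$$

*Step 4: comparison.* By (19), $|\tilde\psi-\psi_{\rm cl}|\le C\chi^{-2/3}\Theta$. Taking one derivative or multiplying by $u$ costs at most a factor $C\chi$. Thus $\tilde\psi-\psi_{\rm cl}$ contributes $O(\chi^{2/3})$ to the left side of (13).

Together with (17), this also shows that the departing amplitude $a'$ of $\psi-\tilde\psi$ satisfies $\|\Omega^{1/2}a'\|\le C\chi^{1/3}$. Applying (8) to $\psi-\tilde\psi$ proves (13). ∎

The relative error in the weighted norm is $O(\chi^{-2/3+\delta/2})$. Curvature enters the phase of the beam at order $\chi^{2/3}$ and its position at order $\chi^{-1/3}$, so the estimate resolves both effects.

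The theorem also accounts for the smooth crest sought in [3]. The substitution $\tau\to\tau+s$ in (14) shows that $|B(t_0,\zeta+s\alpha)|=|B(t_0,\zeta)|$. If $h$ is a centered Gaussian, then $A(t)$ is a centered complex Gaussian, and $|B|$ is a Gaussian in the transverse coordinate. Away from double points and crossing times, the leading density is thus a single ridge on the classical path, without fringes.

Equations (13) and (16) give the exact CIS as $i\Omega(f_--f_+)$, up to the stated error. The returning lump $f_+$ sits at

$$u(T)=-\chi\cos(\vartheta+\pi\omega_1/\omega_2)+o(\chi),$$

whereas $b=\Pi a$ would put it at $\chi\cos\vartheta$. When these positions differ at leading order, Theorem 1 implies that the even-odd completion of $f_\chi$ is not normalizable for large $\chi$.

### 3.4 Packets on the whole plane

We say that a distributional solution has *finite spread* if $\psi$, $u\psi$, $v\psi$ and $\nabla\psi$ are square integrable.

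**Theorem 3.** *Fix $\omega_1$ and $k$.*

*(i) Equation (1) has a nonzero solution of finite spread on the whole plane for at most countably many $\omega_2$.*

*(ii) For $\omega_2=\omega_1$ such solutions form an infinite-dimensional space. It contains the packets (20) below, which have even initial wave function and odd slope.*

*Proof.* (i) The quadratic form of $H$ is bounded in the finite spread norm, and test functions are dense in that norm. If $\psi$ and $\tilde\psi$ are solutions for $\omega_2$ and $\tilde\omega_2$, we may therefore test each equation with the other solution. Subtraction gives

$$(\omega_2^2-\tilde\omega_2^2)\iint v^2\bar\psi\tilde\psi=0.$$

The nonzero vectors $v\psi$ belonging to different frequencies are mutually orthogonal. Since $L^2$ is separable, there are at most countably many such frequencies.

(ii) In the quadrant $x,y>0$ put $x=e^{\rho+\eta}$ and $y=e^{\rho-\eta}$. Then $du\,dv=e^{2\rho}d\rho\,d\eta$ and

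$$e^{2\rho}H=\partial_\eta^2-\partial_\rho^2+U(\rho),\qquad U=\omega_1^2e^{4\rho}+\kappa e^{8\rho/3}.$$

This is the familiar separation for a massless scalar field, and it holds for every $k$.

By the Liouville-Green theorem [12], $G''=UG$ has a solution $G_0\sim U^{-1/4}\exp(-\int U^{1/2})$ as $\rho\to+\infty$, with $G_0'/G_0\sim-U^{1/2}$. For $\rho\ge\rho_0$, with $\rho_0$ large, we solve $G_\lambda''=(U-\lambda^2)G_\lambda$ by putting $G_\lambda=G_0\Gamma$ and

$$\Gamma(\rho)=1-\lambda^2\int_\rho^\infty G_0(\rho')^{-2}\int_{\rho'}^\infty G_0^2\,\Gamma\,d\rho''\,d\rho'.$$

Since $G_0^{-2}\int_\rho^\infty G_0^2=O(U^{-1/2})$ is integrable, iteration converges and gives $|\Gamma|\le e^{C|\lambda|^2}$. Thus $G_\lambda$ is entire and even in $\lambda$. As $\rho\to+\infty$, it and its derivative decay faster than any exponential.

For $\rho\le\rho_0$ and $|\operatorname{Im}\lambda|\le1$, variation of constants and Gronwall's inequality give

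$$|G_\lambda|\le Ce^{C|\lambda|^2}(1+|\rho|)\,e^{|\operatorname{Im}\lambda||\rho|}.$$

Moreover,

$$\big(e^{i\lambda\rho}(G_\lambda'-i\lambda G_\lambda)\big)'=e^{i\lambda\rho}UG_\lambda.$$

For $\operatorname{Im}\lambda=1$ the right side is integrable at $-\infty$, because $8/3>2$. On that line we therefore have $|G_\lambda'-i\lambda G_\lambda|\le Ce^{C|\lambda|^2}e^\rho$ for $\rho\le\rho_0$.

Take $c(\lambda)=e^{-s(\lambda-\lambda_0)^2}$, with $\lambda_0$ real and $s$ larger than the constants in these exponents. Define on the whole plane

$$\psi=\int_{\mathbb R}c(\lambda)\,|x/y|^{i\lambda/2}\,G_\lambda\big(\tfrac12\log|xy|\big)\,d\lambda.\tag{20}$$

Plancherel's theorem in $\eta$ shows that $\psi$ is square integrable in the quadrant. Shifting the contour to $\operatorname{Im}\lambda=1$ and using $2y\partial_y=\partial_\rho-\partial_\eta$ gives, in that quadrant,

$$\iint\big(x^2|\psi|^2+4|\psi_y|^2\big)du\,dv=2\pi\int_{\operatorname{Im}\lambda=1}|c|^2\int\big(e^{4\rho}|G_\lambda|^2+|G_\lambda'-i\lambda G_\lambda|^2\big)d\rho\,d\lambda<\infty.$$

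The line $\operatorname{Im}\lambda=-1$ controls $y\psi$ and $\psi_x$ in the same way. Even reflection preserves $H^1$, so (20) has finite spread on the plane.

Both $\psi_{xy}$ and $V\psi$ are odd in $x$ and in $y$. Hence $4\partial_y\psi_x=V\psi$ holds in all four open quadrants. For almost every $x$, this equation makes $\psi_x$ absolutely continuous in $y$ up to $y=0$ from either side. Its two limits agree, since it is even in $y$. No source arises on the cone, and (1) holds everywhere in distributions.

Different $\lambda_0$ give independent solutions, by Fourier inversion in $\eta$. Their initial data are

$$\psi(u,0)=\int c\,G_\lambda(\log|u|)\,d\lambda,\qquad \psi_v(u,0)=\frac iu\int\lambda\,c\,G_\lambda(\log|u|)\,d\lambda,$$

which are respectively even and odd. ∎

For $k=0$ the countable set in (i) is given by the known resonance condition $(2n_1+1)\omega_1=(2n_2+1)\omega_2$ [2].

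Part (i) also gives uniqueness for a prescribed initial wave function. Suppose two slopes produce packets of finite spread on $v\ge0$ from the same $f$. Their difference extends oddly in $v$ to a solution of finite spread on the plane. Outside the countable set, the two slopes must therefore coincide.

## 4 Conclusions

We have replaced the ansatz of [3] by an exact prescription for unequal frequencies and arbitrary curvature. Normalizability on the half-plane fixes the returning amplitude, and with it the slope (9). The resulting packet follows the curved classical path through its turning point and across $R=0$, with relative error $O(\chi^{-2/3+\epsilon})$.

The restriction to a half-plane cannot be removed in general, since packets of finite spread on the whole plane require exceptional frequencies. Equal frequencies, the case used in all the examples of [3], are exceptional for every curvature. In that case we have exact packets with the even-odd structure observed there.

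We have not determined the full exceptional set for $k\ne0$. Nor do we prove a correspondence estimate for equal frequencies or for the phases excluded by (10), and we do not claim that the exponent $2/3$ is optimal.
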